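\documentclass[prd,twocolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\Kb}{\bar K}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Model-independent determination of the $D^{+}\to\bar K^{0}\pi^{+}\pi^{0}\pi^{0}$ mass distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass distributions of the $D^+\to\bar K^0\pi^+\pi^0\pi^0$ decay were recently described with a resonance model and six fitted parameters. We prove that isospin fixes the fully differential distribution, with no model and no parameter, from the event densities of five other $D\to\bar K\pi\pi\pi$ channels. No phase is needed as input. The result is exact for the Cabibbo-favored amplitude in the isospin limit and holds for all amplitudes outside a set of measure zero. It fails if any one of the five channels is left out. At each point of phase space the calculation reduces to finding one complex number. We also extend the six-parameter model to the other two $D^+$ channels without new parameters. From published data we find that the isotensor three-pion component has a fit fraction of $(13.1\pm0.4)\%$. The published analysis of $D^+\to K^-\pi^+\pi^+\pi^0$, with its $S$-wave $\bar K\pi$ pair taken in isospin $1/2$, implies a further term with a fit fraction of $(9.6\pm0.6)\%$, whose line shape is absent from the present fits.
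\end{abstract}

\maketitle

\section{Introduction}

Four-body decays of charmed mesons are usually studied by choosing a set of intermediate resonances and fitting their weights to the data. This has been done for $D_s^+\to\pi^+\pi^+\pi^-\eta$ \cite{Song} and $D_s^+\to\pi^+\pi^0\pi^0\eta$ \cite{He}, and by BESIII for the three $D^+\to\Kb\pi\pi\pi$ channels \cite{BESa,BESb,BESc}. For $D^+\to\Kb^0\pi^+\pi^0\pi^0$, Yang \textit{et al.} \cite{Yang} fitted seven mass distributions with six parameters and obtained $\chi^2/{\rm d.o.f.}\simeq1.9$. They found $\Kb^0a_1(1260)^+$ production to be dominant, whereas the BESIII fit gives similar weights to this mode and to $\Kb^{*0}\rho^+$ \cite{BESa}. Both descriptions take the reaction itself as input, and both depend on the mechanisms that are allowed.

Isospin gives information that is free of this dependence. Peshkin and Rosner \cite{PR} used it to bound the integrated rates of $D\to\Kb n\pi$, and linear sum rules for charm decay rates from flavor symmetry were studied recently in Ref.~\cite{GGPS}. The work closest to ours is that of Kou, Moskalets and Moussallam \cite{KMM}, which extends Ref.~\cite{NK}. There all the three-body $D\to\Kb\pi\pi$ amplitudes follow from one $D^+$ and one $D^0$ mode, by means of isospin, a truncated partial-wave expansion, phase shifts and fitted subtraction constants.

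Here we show that for the four-body reaction isospin alone is enough. Linear relations express its amplitude through those of other channels, but they involve phases that are not measured. We prove that the measured moduli fix these phases, and we identify exactly which channels are needed. To our knowledge this has not been shown before. The use of isospin triangles to obtain phases is familiar from Gronau and London \cite{GL}. Our uniqueness proof adapts the stress-matrix method of Connelly \cite{Connelly}, with the gradient point of view of Gortler, Healy and Thurston \cite{GHT}. The work is analytical. We make no fit, and all numbers are obtained from published measurements.

\section{Formalism}

\subsection{Relations among the seven charge channels}

We take equal masses within each isospin multiplet and keep the Cabibbo-favored transition $c\to su\bar d$. We fix a point $p=(p_1,p_2,p_3)$ of phase space, where $p_i$ are the pion momenta in the $D$ rest frame. In what follows $(i,j,k)$ is a permutation of $(1,2,3)$, and the index on a pion is that of its momentum. The amplitudes are
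\begin{equation}\label{eq:def}
\begin{aligned}
a_i&:\ D^+\to\Kb^0\pi^+_i\pi^0_j\pi^0_k,\\
b_i&:\ D^+\to\Kb^0\pi^-_i\pi^+_j\pi^+_k,\\
\sqrt2\,c_i&:\ D^+\to K^-\pi^0_i\pi^+_j\pi^+_k,\\
d_i&:\ D^0\to K^-\pi^-_i\pi^+_j\pi^+_k,\\
e_i&:\ D^0\to K^-\pi^+_i\pi^0_j\pi^0_k,\\
f_{ij}/\sqrt2&:\ D^0\to\Kb^0\pi^+_i\pi^-_j\pi^0_k,\\
g/\sqrt2&:\ D^0\to\Kb^0\pi^0\pi^0\pi^0 .
\end{aligned}
\end{equation}
By Bose symmetry, the amplitudes in one line are values of a single function at permuted momenta. Their squared moduli are therefore all given by the event density of that channel, normalized with its branching fraction and the lifetime. With $\dd\Pi$ the four-body phase space divided by $2M_D$, the three $D^+$ widths are
\begin{equation}\label{eq:widths}
\begin{gathered}
\Gamma_a=\tfrac12\int\dd\Pi\,|a_1|^2,\qquad \Gamma_b=\tfrac12\int\dd\Pi\,|b_1|^2,\\
\Gamma_c=\int\dd\Pi\,|c_1|^2 .
\end{gathered}
\end{equation}

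The transition operator $\mathcal T$, with all final-state interactions included, has $I=I_3=1$ and so commutes with the raising operator $I_+$. We choose phases such that $I_+D^0=D^+$, $I_+K^-=\Kb^0$, $I_+\pi^-=\sqrt2\,\pi^0$ and $I_+\pi^0=\sqrt2\,\pi^+$. The condition $I_+\mathcal T|D^+\rangle=0$ gives
\begin{equation}\label{eq:rel1}
a_j+a_k+b_i+c_i=0,\qquad c_1+c_2+c_3=0,
\end{equation}
and $I_+\mathcal T|D^0\rangle=\mathcal T|D^+\rangle$ gives
\begin{equation}\label{eq:rel2}
\begin{aligned}
c_i&=d_i+e_j+e_k,\\
b_i&=d_i+f_{ji}+f_{ki},\\
a_i&=e_i+f_{ij}+f_{ik}+g .
\end{aligned}
\end{equation}
From Eq.~\eqref{eq:rel1} and the first line of Eq.~\eqref{eq:rel2} we obtain
\begin{align}
a_i&=\tfrac12(b_i-b_j-b_k)+c_i,\label{eq:a}\\
e_i&=\tfrac12(d_i-d_j-d_k)-c_i.\label{eq:e}
\end{align}
We insert these in the last line of Eq.~\eqref{eq:rel2}. The sum over $i$ gives $g=-\frac12\sum_{i\ne j}f_{ij}$, and then each equation gives
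\begin{equation}\label{eq:c}
2c_i=f_{ij}+f_{ik}-f_{ji}-f_{ki}.
\end{equation}
All 22 amplitudes are thus real linear combinations of the nine components of
\begin{equation}
x=(d_i,f_{ij})\in\mathbb C^9 .
\end{equation}
The Wigner--Eckart theorem leaves five amplitudes with total isospin $3/2$ and four with total isospin $1/2$, so there are no further relations.

\subsection{Resonance mechanisms in the three $D^+$ channels}\label{sec:mech}

Before turning to the general case, we apply these relations to the amplitude of Ref.~\cite{Yang}. With the couplings included in each term, it has the form
\begin{equation}
a_i=t_0+T_i+V_i+U_j+U_k .
\end{equation}
Here $t_0$ is the contact term and $T_i$ is the $\Kb^0a_1^+$ term. The term $V_i$ collects the $\Kb^{*0}\rho^+$ and $\Kb^0\pi^0\rho^+$ mechanisms, in which the $\Kb\pi$ pair has isospin $1/2$. The term $U_j$ has a $\Kb^*$ in the pair $\Kb\pi_j$ and is symmetric in the other two pions.

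Both $T_i$ and $V_i$ have the structure $X_{ij}+X_{ik}$, where $X_{ij}=-X_{ji}$ because pions $i$ and $j$ come from a $\rho$. For such a term $a_1+a_2+a_3=0$, and Eq.~\eqref{eq:rel1} gives $b_i+c_i=a_i$. There are two cases:
\begin{itemize}
\item[(1)] The three pions come from an isovector state. They cannot have charge 2, so $c_i=0$ and $b_i=a_i$.
\item[(2)] The $\rho$ recoils against a $\Kb\pi$ pair with isospin $1/2$. The pair cannot be $\Kb^0\pi^+$, so the $\rho$ is charged. Then $b_i=0$ and $c_i=a_i$.
\end{itemize}
For the $U$ term, the only $\Kb^*$ in $b_i$ is in the pair $\Kb^0\pi^-_i$. Hence $b_i\propto U_i$, and $\sum_ic_i=0$ fixes the coefficient to be $-4$. A constant $c_i$ must vanish. Altogether,
\begin{equation}\label{eq:completion}
\begin{aligned}
b_i&=T_i-4U_i-2t_0,\\
c_i&=V_i+2U_i-U_j-U_k .
\end{aligned}
\end{equation}
The six parameters of Ref.~\cite{Yang} thus describe three reactions, and the measured ratios $\Gamma_b/\Gamma_a$ and $\Gamma_c/\Gamma_a$ put two more conditions on them. The next section does not use this model.

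\section{Evaluation of the differential width}

Our input at the point $p$ is the set of 18 densities of five channels,
\begin{equation}\label{eq:I}
\mathcal I=\big(|b_i|^2,\ |c_i|^2,\ |d_i|^2,\ |e_i|^2,\ |f_{ij}|^2\big).
\end{equation}
We want $|a_i|^2$. Up to its overall phase, $x$ has 17 real components. Counting alone does not show that the solution is unique, since the equations are quadratic and their coefficients are not generic. For the same reason, phase retrieval theorems for generic measurement vectors \cite{EL} do not apply.

\subsection{Construction of the amplitudes}\label{sec:constr}

The three $c_i$ form a triangle with known sides. We use the freedom of an overall phase and of complex conjugation to take $c_1\ge0$ and ${\rm Im}\,c_2\ge0$, which fixes the triangle.

For cyclic $(i,j,k)$ we define $h_k=f_{ij}-f_{ji}$. Then Eq.~\eqref{eq:c} reads $2c_i=h_{i+2}-h_{i+1}$, with indices modulo 3, and its general solution is
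\begin{equation}\label{eq:h}
h_k=W+\tfrac23(c_{k+1}-c_{k+2}).
\end{equation}
The unknown $W=\frac13(h_1+h_2+h_3)$ is, up to normalization, the amplitude for three pions with isospin 0.

For $h\neq0$, the equations $|z|^2=r$ and $|z-h|^2=r'$ have the solutions
\begin{equation}
Z_\pm(h;r,r')=\frac{\sigma\pm i\sqrt{4r|h|^2-\sigma^2}}{2\bar h},
\end{equation}
where $\sigma=r+|h|^2-r'$ and the square root must be real. For a trial value of $W$ we obtain in turn
\begin{equation}\label{eq:chain}
\begin{aligned}
f_{ij}&=Z_\pm\big(h_k;|f_{ij}|^2,|f_{ji}|^2\big),\\
f_{ji}&=f_{ij}-h_k,\\
b_i&=Z_\pm\big(f_{ji}+f_{ki};|b_i|^2,|d_i|^2\big),\\
d_i&=b_i-f_{ji}-f_{ki}.
\end{aligned}
\end{equation}
If the first argument of $Z_\pm$ vanishes, the two moduli must be equal and the phase of $z$ is scanned instead. The data not yet used give the three conditions
\begin{equation}\label{eq:close}
\big|\tfrac12(d_i-d_j-d_k)-c_i\big|^2=|e_i|^2,\qquad i=1,2,3,
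\end{equation}
on the complex number $W$ and the six signs. Once they are solved, Eq.~\eqref{eq:a} gives $a_i$.

\subsection{Uniqueness of the solution}\label{sec:unique}

Our main result is the following. There exist a polynomial $\Delta(\mathcal I)$ and rational functions $R_i(\mathcal I)$ with denominator $\Delta^2$, all independent of the dynamics and of $p$, with these properties:
\begin{itemize}
\item[(1)] $\Delta(\mathcal I(x))$ is a nonzero polynomial in ${\rm Re}\,x$ and ${\rm Im}\,x$. It therefore vanishes only on a set of measure zero.
\item[(2)] If $\Delta(\mathcal I(x))\ne0$, every $y\in\mathbb C^9$ with the same 18 densities is $e^{i\phi}x$ or $e^{i\phi}\bar x$, and
\begin{equation}\label{eq:main}
|a_i|^2=R_i(\mathcal I).
\end{equation}
\item[(3)] If any one of the five channels is left out, then for almost every $x$ there is a curve through $x$ along which the other densities are constant and $|a_1|^2$ is not. This remains true if the density $|g|^2$ of the seventh channel is added.
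\end{itemize}

To prove this, we write the 18 amplitudes in Eq.~\eqref{eq:I} as $z_\alpha=n_\alpha^Tx$, with real vectors $n_\alpha$. To real weights $\lambda_\alpha$ we associate the real symmetric $9\times9$ matrix
\begin{equation}
\Omega(\lambda)=\sum_\alpha\lambda_\alpha\,n_\alpha n_\alpha^T .
\end{equation}
Since $\sum_\alpha\lambda_\alpha\,\dd\mathcal I_\alpha=2\,{\rm Re}\,[\bar x^T\Omega(\lambda)\,\dd x]$, we have
\begin{equation}\label{eq:stress}
\sum_\alpha\lambda_\alpha\,\dd\mathcal I_\alpha=0\ \text{ at }x\quad\Longleftrightarrow\quad\Omega(\lambda)\,x=0 .
\end{equation}
Such a $\lambda$ is called a stress at $x$ \cite{Connelly}. By Eq.~\eqref{eq:h}, we can use as coordinates $c=(c_1,c_2)$ and the seven quantities $\xi=(d_i,\,f_{ij}+f_{ji},\,W)$. We denote the corresponding blocks of $\Omega$ by $\Omega_{\xi\xi}$ and $\Omega_{\xi c}$.

In Appendix~\ref{sec:App} we exhibit a configuration $x_0$ at which three facts hold:
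\begin{itemize}
\item[(A)] The stresses at $x_0$ are the multiples of a single nonzero vector $\lambda^0$.
\item[(B)] The matrix $\Omega_{\xi\xi}(\lambda^0)$ is invertible.
\item[(C)] If one channel is left out, the differentials of the remaining $N$ densities, of $|a_1|^2-|a_2|^2$ and of $|a_1|^2-|a_3|^2$ are linearly independent.
\end{itemize}

First we construct a stress from the data alone. Every value of $\mathcal I$ is reached with $d_1$ real, and 18 polynomials in 17 variables are algebraically dependent. We can thus fix a nonzero real polynomial $\Phi$, of the lowest possible degree, such that
\begin{equation}\label{eq:Phi}
\Phi(\mathcal I(x))=0\quad\text{for all }x .
\end{equation}
Differentiating, we see that $\lambda=\nabla\Phi(\mathcal I(x))$ is a stress at every $x$. Some partial derivative of $\Phi$ is a nonzero polynomial of lower degree, so it cannot satisfy Eq.~\eqref{eq:Phi}. Hence this stress is nonzero on a dense set of $x$. We define
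\begin{equation}
\Delta(\mathcal I)=\det\Omega_{\xi\xi}\big(\nabla\Phi(\mathcal I)\big).
\end{equation}

By phase invariance, the Jacobian of $\mathcal I$ has rank at most 17 everywhere. By (A) its rank is 17 at $x_0$, and therefore also in a neighborhood of $x_0$. In that neighborhood the stresses form a line that depends continuously on $x$. By (B), $\Omega_{\xi\xi}$ is invertible for the nonzero points of this line when $x$ is close enough to $x_0$. Choosing such an $x$ with $\nabla\Phi\ne0$, we get $\Delta\ne0$. This proves (1).

Next, let $\Delta(\mathcal I)\ne0$ and let $(c,\xi)$ be any configuration with densities $\mathcal I$. It has the stress $\nabla\Phi(\mathcal I)$, and the $\xi$ rows of Eq.~\eqref{eq:stress} give
\begin{equation}\label{eq:linear}
\xi=-\Omega_{\xi\xi}^{-1}\,\Omega_{\xi c}\;c .
\end{equation}
The matrix in Eq.~\eqref{eq:linear} is real and depends only on $\mathcal I$. The three $|c_i|$ fix $c$ up to a phase and complex conjugation, so the same holds for the whole configuration. In particular $a_i=\mu_ic_1+\nu_ic_2$, where $\mu_i$ and $\nu_i$ are real rational functions of $\mathcal I$ with denominator $\Delta$. Since $c_3=-c_1-c_2$, Eq.~\eqref{eq:main} follows with
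\begin{equation}\label{eq:R}
\begin{aligned}
R_i={}&\mu_i^2|c_1|^2+\nu_i^2|c_2|^2\\
&+\mu_i\nu_i\big(|c_3|^2-|c_1|^2-|c_2|^2\big).
\end{aligned}
\end{equation}
This proves (2).

Finally, we leave out one channel. The rank of a polynomial matrix takes its maximal value almost everywhere. By (C), the retained densities and the $|a_i|^2$ together have rank at least $N+2$ almost everywhere. The retained densities and $|g|^2$ have rank at most $N+1$. Hence, for some $i$ and almost all $x$, $\dd|a_i|^2$ lies outside the span of the differentials of the latter set. Permuting the pions, we find that this is true for $i=1$. Where their rank is maximal, the level sets of the retained densities and $|g|^2$ are smooth manifolds, and $\dd|a_1|^2$ does not vanish on their tangent spaces. This proves (3).

The polynomial $\Phi$ is defined by elimination, and we have not expanded it. It is not needed in order to apply the construction of Sec.~\ref{sec:constr}: by (2), all solutions of Eq.~\eqref{eq:close} give the same $|a_i|^2$.

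\subsection{Mass distributions}

Suppose that $\Delta(\mathcal I(p))\ne0$ for almost all $p$. For any invariant mass $M_{\rm inv}$, with the $\pi^+$ carrying momentum $p_1$, we then have
\begin{equation}\label{eq:dist}
\frac{\dd\Gamma_a}{\dd M}=\frac12\int\dd\Pi\;\delta\big(M-M_{\rm inv}(p)\big)\,R_1\big(\mathcal I(p)\big).
\end{equation}
This gives the seven distributions fitted in Ref.~\cite{Yang}, with their absolute normalization, and also all correlations among the masses. It contains no parameter.

The assumption can fail only by fine tuning, in the following sense. Phase space is a level set of the total energy, which is a strictly convex analytic function of the momenta, so it is a connected analytic manifold. Take any amplitude $x(p)$ that is analytic on it, such as a sum of Breit--Wigner terms with constant widths. Add to it the background
\begin{equation}
\delta d_i=\sum_{m=0}^2\gamma_mE_i^m,\qquad
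\delta f_{ij}=\sum_{m=0}^2\sum_{n=0}^1\gamma_{mn}E_i^mE_j^n,
\end{equation}
where $E_i$ are the pion energies. At a point with three different energies, the map from the nine complex constants to $\delta x$ is invertible. Indeed, write $\delta f_{ij}=P_0(E_i)+P_1(E_i)E_j$. If this vanishes for both $j\ne i$, the quadratic polynomials $P_0$ and $P_1$ vanish at all three $E_i$ and hence are zero. The same argument applies to $\delta d_i$. By (1), for almost all values of the constants, including arbitrarily small ones, $\Delta\ne0$ at that point. The analytic function $\Delta(\mathcal I(p))$ then vanishes only on a set of measure zero.

The densities need not be known exactly. Where $\Delta\ne0$ the function $R_1$ is smooth, so an error of order $\epsilon$ in $\mathcal I$ gives an error of order $\epsilon$ in $|a_1|^2$, with a coefficient that can be large near $\Delta=0$. To control that region, we truncate $R_1$ to the interval from $0$ to $\big(\frac12\sum_i|b_i|+|c_1|\big)^2$, which contains $|a_1|^2$ by Eq.~\eqref{eq:a}. Where $\Delta=0$ we set $R_1=0$. Now take nonnegative, uniformly bounded estimates of $\mathcal I(p)$ that converge almost everywhere, for example averages of continuous densities over shrinking cells. The truncated $R_1$ is then bounded and converges to $|a_1|^2$ almost everywhere. By dominated convergence, the content of every bin in Eq.~\eqref{eq:dist} converges to its true value.

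\section{Results}

Equation~\eqref{eq:dist} needs the five-dimensional densities of the other channels, and we have not evaluated it on data. Here we give consequences of Eq.~\eqref{eq:a} that need less input. We use \cite{BESa,BESc}
\begin{equation}
\begin{aligned}
\mathcal B(D^+\to K_S^0\pi^+\pi^0\pi^0)&=(2.888\pm0.090)\%,\\
\mathcal B(D^+\to K^-\pi^+\pi^+\pi^0)&=(6.06\pm0.08)\%,
\end{aligned}
\end{equation}
with errors added in quadrature, and we take the $\Kb^0$ rate to be twice the $K_S^0$ rate. Then
\begin{equation}\label{eq:r}
\frac{\Gamma_c}{2\Gamma_a}=0.525\pm0.018 .
\end{equation}

First we separate the isospin of the three pions. In $D^+$ decay it can be 1 or 2. The isotensor part of the state that accompanies the $\Kb^0$ is proportional to $I_-$ acting on the state that accompanies the $K^-$. This gives $a_i^{(2)}=-b_i^{(2)}\propto c_i$. The isovector part is annihilated by $I_+$, so Eq.~\eqref{eq:rel1} holds for the isotensor part alone and fixes $a_i^{(2)}=c_i/2$. The fit fraction of this part, that is, its width divided by $\Gamma_a$, is
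\begin{equation}
\frac{\Gamma_c}{8\Gamma_a}=(13.1\pm0.4)\% .
\end{equation}
No $a_1(1260)$ mechanism contributes to it. The $a_1(1260)$ belongs to the isovector part $a_i-c_i/2$, whose modulus is also determined by statement (2). Its three-pion spectrum can therefore be obtained without assuming a line shape.

Next we look at the terms in which a $\rho^+$ recoils against a $\Kb\pi$ pair with isospin $1/2$. For them $a_i=c_i$ at every point, as shown in Sec.~\ref{sec:mech}. Their fit fraction in our reaction is thus the one in $K^-\pi^+\pi^+\pi^0$ multiplied by Eq.~\eqref{eq:r}, with the interference between identical pions included. The results are shown in Table~\ref{tab}. The first two lines are a standard isospin check, and they agree with the measurement.

\begin{table}[t]
\caption{Fit fractions in percent. The input is from the $K^-\pi^+\pi^+\pi^0$ analysis \cite{BESc}. The last two columns refer to $K_S^0\pi^+\pi^0\pi^0$. The labels $[S]$ and $[P]$ give the wave between the two vector mesons.}\label{tab}
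\begin{ruledtabular}
\begin{tabular}{lccc}
Term & Input & Isospin & Ref.~\cite{BESa}\\
\hline
$\Kb^{*0}\rho^+\,[S]$ & $66.6\pm3.2$ & $34.9\pm2.1$ & $31.8\pm3.0$\\
$\Kb^{*0}\rho^+\,[P]$ & $1.9\pm0.3$ & $1.0\pm0.2$ & $1.7\pm0.6$\\
$(\Kb\pi)_{S\text{-wave}}\,\rho^+$ & $18.3\pm1.0$ & $9.6\pm0.6$ & not retained\\
\end{tabular}
\end{ruledtabular}
\end{table}

The third line is a prediction. It relies on the fit of Ref.~\cite{BESc} and on assigning isospin $1/2$ to its $S$-wave $K^-\pi^+$ amplitude. Under these conditions our reaction contains the same term, with the same $\Kb\pi$ line shape and a fit fraction of $(9.6\pm0.6)\%$. This term is not among those retained in Ref.~\cite{BESa}, and the $\Kb^0\pi^0\rho^+$ mechanism of Ref.~\cite{Yang} has no $\Kb\pi$ line shape. Since this is the wave of the $K_0^*(700)$, it should be included before the low-mass part of the $\Kb^0\pi^0$ spectrum is attributed to other mechanisms.

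We can also bound each of the seven distributions, for every amplitude and any bin size. Take a bin in the mass of $\Kb\pi_1$, $\pi_2\pi_3$, $\Kb\pi_2\pi_3$ or $\pi_1\pi_2\pi_3$, and let $\|z\|^2=\frac12\int_{\rm bin}\dd\Pi\,|z|^2$. Then $\|a_1\|^2$ is the bin content of the $\Kb^0\pi^+$, $\pi^0\pi^0$, $\Kb^0\pi^0\pi^0$ or $\pi^+\pi^0\pi^0$ distribution. Likewise $\|a_2\|^2$ is that of the $\Kb^0\pi^0$, $\pi^+\pi^0$ or $\Kb^0\pi^+\pi^0$ distribution, averaged over the two $\pi^0$. With $z_\pm=\frac12(z_2\pm z_3)$, Eq.~\eqref{eq:a} gives
\begin{equation}
a_1=\tfrac12b_1+c_1-b_+,\quad a_2=-\tfrac12(b_1+c_1)+b_-+c_- .
\end{equation}
The bin is symmetric under $2\leftrightarrow3$, so even and odd functions are orthogonal. Hence $\|b_\pm\|\le\|b_2\|$ and $\kappa^2\equiv\|c_-\|^2=\|c_2\|^2-\frac14\|c_1\|^2$. The triangle inequality then gives
\begin{equation}
\begin{aligned}
\|a_1\|&\le\tfrac12\|b_1\|+\|c_1\|+\|b_2\|,\\
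\|a_1\|&\ge\big|\tfrac12\|b_1\|-\|c_1\|\big|-\|b_2\|,\\
\|a_2\|^2&\le\tfrac14\big(\|b_1\|+\|c_1\|\big)^2+\big(\kappa+\|b_2\|\big)^2,\\
\|a_2\|^2&\ge\tfrac14\big(\|b_1\|-\|c_1\|\big)^2+\max\big(0,\kappa-\|b_2\|\big)^2 .
\end{aligned}
\end{equation}
These are differential bounds of the type given for rates in Ref.~\cite{PR}. They need only one-dimensional spectra, but they leave an interval where Eq.~\eqref{eq:dist} gives a value.

The errors quoted above are experimental. In $K_S^0$ modes the doubly Cabibbo-suppressed amplitude interferes at relative order $\tan^2\theta_C\simeq0.05$. This linear term cancels in the sum of the $K_S^0$ and $K_L^0$ densities. The $D^0$ densities must be flavor tagged, and narrow isospin-violating signals such as $\eta\to3\pi$ must be removed. The statistical precision that present samples allow for Eq.~\eqref{eq:dist} remains to be studied.

\section{Conclusions}

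We have shown that, in the isospin limit and for generic amplitudes, the $D^+\to\Kb^0\pi^+\pi^0\pi^0$ distribution is a universal function of the event densities of five other charge channels. The seven mass distributions that were fitted with six parameters in Ref.~\cite{Yang} are therefore fixed without parameters, whatever resonances and rescattering are present. The same input fixes the $D^0\to\Kb^0\pi^0\pi^0\pi^0$ distribution. It also fixes the relative phases of all 22 amplitudes at each point, up to a common sign. None of the five channels can be omitted.

For resonance models, Eq.~\eqref{eq:completion} turns the amplitude of Ref.~\cite{Yang} into a description of three reactions with the same parameters. The $K^-\pi^+\pi^+\pi^0$ data fix the isotensor component of our reaction, and their amplitude analysis points to an $S$-wave $\Kb\pi$ term of about $10\%$. A joint analysis of the $D\to\Kb\pi\pi\pi$ channels would test these results.

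\appendix
\section{The reference configuration}\label{sec:App}

We prove statements (A), (B) and (C) of Sec.~\ref{sec:unique}. Let $u_i=f_{i+2,i}$ and $v_i=f_{i+1,i}$, so that
\begin{equation}
b_i=d_i+u_i+v_i,\quad 2c_i=u_{i+1}+v_{i+2}-u_i-v_i .
\end{equation}
To keep $i$ as an index we write $s=\sqrt{-3}$, and we define
\begin{equation}
\zeta=\frac{-1+s}{2},\qquad w=\frac{\zeta-1}{2}=\frac{-3+s}{4}.
\end{equation}
Here $\zeta^3=1$, $\bar s=-s$ and $|w|^2=3/4$. The space $\mathbb C^9$ splits into three modes, $(d_i,u_i,v_i)=(d,u,v)\,\zeta^{mi}$ with $m=0,1,2$. In each mode $a_i$, $b_i$, $c_i$ and $e_i$ are also proportional to $\zeta^{mi}$. Their coefficients are $b=d+u+v$ and
\begin{equation}\label{eq:modes}
\begin{aligned}
m=0:&\quad c=0,\quad e=-\tfrac12d,\quad a=-\tfrac12b,\\
m=1:&\quad c=wu+\bar wv,\quad e=d-c,\quad a=b+c .
\end{aligned}
\end{equation}
The mode $m=2$ follows from $m=1$ by $w\leftrightarrow\bar w$. We take $x_0$ in the mode $m=1$, with
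\begin{equation}\label{eq:x0}
\begin{gathered}
u=v=1,\quad d=s,\quad c=-\tfrac32,\\
b=2+s,\quad e=\tfrac32+s,\quad a=\tfrac12+s .
\end{gathered}
\end{equation}

Consider a real linear relation at $x_0$ among the differentials of the 21 densities $|z_{\beta,i}|^2$, where $\beta=a,b,c,d,e,u,v$. Its weights can be written uniquely as
\begin{equation}
\lambda_{\beta,i}=\ell_\beta+L_\beta\zeta^{i}+\bar L_\beta\zeta^{-i},
\end{equation}
with $\ell_\beta$ real. The relation means that $\sum_{\beta,i}\lambda_{\beta,i}\bar z_{\beta,i}\,\delta z_{\beta,i}=0$ for every $\delta x\in\mathbb C^9$. We take $\delta x$ in the modes $1$, $0$ and $2$, and conjugate the last equation. This gives
\begin{align}
\textstyle\sum_\beta\ell_\beta\,\bar z_\beta\,\delta z_\beta^{(1)}&=0,\label{eq:S}\\
\textstyle\sum_\beta L_\beta\,\bar z_\beta\,\delta z_\beta^{(0)}&=0,\label{eq:N0}\\
\textstyle\sum_\beta L_\beta\,z_\beta\,\delta z_\beta^{(1)}&=0,\label{eq:N1}
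\end{align}
where $z_\beta$ are the numbers in Eq.~\eqref{eq:x0} and $\delta z^{(m)}_\beta$ are the linear forms of mode $m$ in Eq.~\eqref{eq:modes}. Collecting the coefficients of $\delta d$, $\delta u$ and $\delta v$, an identity $\sum_\beta F_\beta\,\delta z_\beta^{(0)}=0$ is equivalent to
\begin{equation}\label{eq:F0}
F_u=F_v=\tfrac12F_a-F_b=F_d-\tfrac12F_e .
\end{equation}
With $Y=F_a+F_c-F_e$, an identity $\sum_\beta F_\beta\,\delta z_\beta^{(1)}=0$ is equivalent to
\begin{equation}\label{eq:F1}
\begin{aligned}
F_a+F_b+F_d+F_e&=0,\\
F_a+F_b+wY+F_u&=0,\\
F_a+F_b+\bar wY+F_v&=0 .
\end{aligned}
\end{equation}

We first find the $L_\beta$. Equation~\eqref{eq:N0} gives $L_u=L_v\equiv L$. In Eq.~\eqref{eq:N1} we then have $(w-\bar w)Y=0$, so $Y=0$. The remaining equations are
\begin{equation}
\begin{gathered}
L_aa+L_bb=-L,\qquad \tfrac12L_a\bar a-L_b\bar b=L,\\
L_dd+L_ee=L,\qquad L_d\bar d-\tfrac12L_e\bar e=L,\\
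L_cc=L_ee-L_aa .
\end{gathered}
\end{equation}
The two $2\times2$ systems are regular, and the solution is
\begin{equation}
\begin{gathered}
L_a=\frac{8s\,L}{3(8+s)},\qquad L_b=-\frac{(3+2s)L}{3(8+s)},\\
L_d=-\frac{(9+2s)L}{3s(1+2s)},\qquad L_e=\frac{8L}{3(1+2s)},\\
L_c=-\frac{2L}{9}\left[\frac{60-16s}{13}+\frac{180-56s}{67}\right].
\end{gathered}
\end{equation}
All seven $L_\beta$ are nonzero multiples of $L$. Thus, if one of them vanishes, they all do.

Next we solve Eq.~\eqref{eq:S} with $\ell_a=0$. The first line of Eq.~\eqref{eq:F1} reads
\begin{equation}
\ell_b(2-s)-\ell_ds+\ell_e(\tfrac32-s)=0,
\end{equation}
so $(\ell_b,\ell_d,\ell_e)=t\,(3,1,-4)$ with $t$ real. Then $Y=y-4ts$, where $y=6t-\frac32\ell_c$ is real. The other two lines become
\begin{equation}
9t+wy+\ell_u=0,\qquad 3t+\bar wy+\ell_v=0 .
\end{equation}
Since $w$ is not real, $y=0$, and
\begin{equation}\label{eq:l0}
(\ell_b,\ell_c,\ell_d,\ell_e,\ell_u,\ell_v)=t\,(3,4,1,-4,-9,-3).
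\end{equation}

A stress of the 18 input densities has $\ell_a=L_a=0$. All $L_\beta$ then vanish, and the stress is given by Eq.~\eqref{eq:l0}. This proves (A), with $\lambda^0$ the solution for $t=1$.

A relation among the differentials listed in (C) has $\ell_a=0$, and it has $\ell_\beta=L_\beta=0$ for the channel left out. Again all $L_\beta$ vanish. No entry in Eq.~\eqref{eq:l0} is zero, so $t=0$ and the relation is trivial. This proves (C).

For (B), note that $\Omega_{\xi\xi}(\lambda^0)$ is the matrix of the Hermitian form
\begin{equation}
Q=\sum_i\Big(3|b_i|^2+|d_i|^2-4|e_i|^2-9|u_i|^2-3|v_i|^2\Big)
\end{equation}
on the seven-dimensional subspace $c_i=0$, where the amplitudes are now variables. The three modes are orthogonal for $Q$. In the mode $m=0$ we have $e=-d/2$ and
\begin{equation}
Q/3=3|b|^2-9|u|^2-3|v|^2,
\end{equation}
which is nondegenerate in the independent variables $b$, $u$, $v$. In the mode $m=1$, the condition $c=0$ gives $u=\bar w\tau$ and $v=-w\tau$ for some complex $\tau$, and $e=d$. Hence
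\begin{equation}
Q/3=3\big|d-\tfrac12s\tau\big|^2-3|d|^2-9|\tau|^2 .
\end{equation}
This form in $(d,\tau)$ has no $|d|^2$ term and a nonzero mixed term, so its determinant is negative. The mode $m=2$ is the complex conjugate of this one. The three blocks, of dimensions 3, 2 and 2, are nondegenerate, which proves (B).

\end{document}
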